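\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\heart}{\heartsuit}
\newcommand{\dia}{\diamondsuit}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\capa}{cap}
\newcommand{\vecvol}{\overrightarrow{\mathrm{Vol}}\,}

\title{Sharp stability for the bottleneck inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuperberg's bottleneck inequality says that, among origin-symmetric convex
bodies $K\subset\R^n$, ellipsoids minimize the volume of a certain convex body
$K^\dia\subseteq K\times K^\circ$. We add a remainder term of optimal order in
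every dimension. For $n\ge4$ it is $\delta^{(n+3)/3}$, where $\delta$ is the
logarithm of the Banach--Mazur distance to the ball. We show that the filled
join $K^\heart\subseteq K^\dia$ can be non-convex, which answers a question of
Kuperberg. We also prove stability for necks in every signature $(a,b)$, with
the best leading constant for $a,b\ge2$. Finally, we extend Kuperberg's theorem
on the energy of a neck from $\min(a,b)\le2$ to $\min(a,b)\le3$ and to $a=b=4$.
His energy conjecture remains open in the other signatures.
\end{abstract}

Let $K\subset\R^n$ be an origin-symmetric convex body with polar $K^\circ$, and
let $B_n$ be the Euclidean unit ball. Kuperberg \cite{K1} associated with $K$
the sets
$$K^\pm=\{(p,q)\in K\times K^\circ \mid p\cdot q=\pm1\},$$
their convex hull $K^\dia$, and their \emph{filled join}
$$K^\heart=\{sX+tY \mid X\in K^+,\ Y\in K^-,\ s,t\ge0,\ s+t\le1\}.$$
Thus $K^\heart\subseteq K^\dia\subseteq K\times K^\circ$. All three volumes are
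linear invariants of $K$, and $B_n^\heart=B_n^\dia$. The bottleneck inequality
was conjectured in \cite{K1}, where it was proved for $n\le2$. The general case
is in \cite{K2}, and Berndtsson \cite{Be} later recast the argument using
complex integrals.

\begin{theorem}[Kuperberg]
$\Vol K^\dia\ge\Vol K^\heart\ge\Vol B_n^\dia$.
\end{theorem}

This gives the Bourgain--Milman theorem \cite{BM} in the form
$\Vol(K\times K^\circ)\ge\pi^n/n!$. A recent preprint of OpenAI \cite{OA}
obtains Mahler's sharp bound $4^n/n!$ by another method. That bound gives no
lower estimate for $K^\dia$, and we do not use it. We determine the order of
the remainder in the bottleneck inequality itself. For $j=2,3$ let $m_j(0)=0$ and
$$m_j(\delta)=\begin{cases}\delta^2&n=2\\ \delta^2/\log(2+1/\delta)&n=3\\
\delta^{2+(n-3)/j}&n\ge4.\end{cases}$$
Throughout, $c$ and $C$ are positive constants that depend only on the
dimensions.

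\begin{theorem}\label{th:body}
Let $n\ge2$, and let $\delta$ be the logarithm of the Banach--Mazur distance
from $K$ to $B_n$. Then
$$\frac{\Vol K^\dia}{\Vol B_n^\dia}\ge1+c\,m_3(\delta),\qquad
\frac{\Vol K^\heart}{\Vol B_n^\dia}\ge1+c\,m_2(\delta).$$
Both remainders are optimal: each inequality is reversed, with another
constant, along a sequence of smooth bodies with $0<\delta\to0$.
\end{theorem}

For $n\ge4$ the two exponents are $(n+3)/3$ and $(n+1)/2$. No regularity of $K$
is assumed, whereas the equality analysis in \cite{K2} concerns positively
curved bodies. The closest analogues that I know are the stability estimates
for the Santal\'o inequality in \cite{Bo,BB}, which leave a gap in the
exponent.

Whether $K^\heart$ is always convex is left open in both \cite{K1} and
\cite{K2}.

\begin{theorem}\label{th:nonconvex}
For every $n\ge2$ there are smooth, positively curved bodies $K$, arbitrarily
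close to $B_n$ in the Hausdorff metric, for which $K^\heart$ is not convex. It
is convex if the norm of $K$ is sufficiently $C^3$-close to $1$ on the unit
sphere.
\end{theorem}

Theorem~\ref{th:body} comes from an estimate in indefinite geometry. Let $Q$ be
a quadratic form of signature $(a,b)$, with $a,b\ge1$, let
$\langle\cdot,\cdot\rangle$ be its bilinear form, and let $H^\pm=\{Q=\pm1\}$. A
\emph{frame} is a system of linear coordinates $(x,y)\in\R^a\times\R^b$ in
which $Q=|x|^2-|y|^2$. A \emph{spacelike neck} $N$ is the intersection of $H^+$
with a graph $y=F(x)$, where $F$ is positively homogeneous and $1$-Lipschitz,
and $|F(x)|<|x|$ for $x\ne0$. It is \emph{flat} if $F$ is linear.
\emph{Timelike necks} in $H^-$ are defined in the same way by graphs $x=G(y)$.
We will see that these include the smooth necks of \cite{K1,K2}.

The \emph{directed volume} $\vecvol N$ is the integral of the tangent
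multivector over the cone joining $N$ to the origin. Let $v_a=\Vol B_a$. For a
spacelike neck $N$ and a second neck $N'$, put
$$Z(N,N')=\frac{\langle\vecvol N,\vecvol N'\rangle}{v_a^2}
\qquad\text{or}\qquad
Z(N,N')=\frac{\vecvol N\wedge\vecvol N'}{v_av_b},$$
according as $N'$ is spacelike or timelike. The main theorem of \cite{K2} is
that $Z\ge1$ in the timelike case. In a given frame let $\eps^2=\E|F|^2$, where
$\E$ is the standard Gaussian mean, and define $\eps'$ likewise for $N'$. We
measure the distance from the flat configurations with $Z=1$ by
$$d(N,N')^2=\inf_{\text{frames}}\,(\eps^2+\eps'^2).$$

\begin{theorem}\label{th:necks}
Let $N$ be a spacelike neck, let $N'$ be a neck, and let $d=d(N,N')$.
\begin{enumerate}
\item[(a)] If $N'$ is timelike, then $Z(N,N')\ge1+cd^2$.
\item[(b)] For $N'$ of either type, $Z(N,N')\ge1+\frac14d^2-Cd^3$. If
$a,b\ge2$, the constant $\frac14$ is optimal for both types.
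\end{enumerate}
\end{theorem}

The general conjecture of \cite{K1} concerns the spacelike case, specifically
the \emph{energy} $Q(\vecvol N)=v_a^2Z(N,N)$.

\begin{conjecture}[Kuperberg]\label{c:energy}
Every spacelike neck has $Z(N,N)\ge1$, with equality only if $N$ is flat.
\end{conjecture}

In \cite{K1} this is proved for $\min(a,b)\le2$, and flat necks are shown to be
local minima in the $C^1$ topology. The theorem of \cite{K2} covers the necks
$K^+$, whose energy is a wedge product, but I know of no later progress on
general necks. Theorem~\ref{th:necks}(b) replaces the $C^1$ topology by the
$L^2$ topology. Globally we prove the following.

\begin{theorem}\label{th:energy}
Conjecture~\ref{c:energy} holds if $\min(a,b)\le3$, and if $a=b=4$.
\end{theorem}

I have not been able to prove or disprove the conjecture in the remaining
signatures.

\section{Reformulations}

\subsection{Necks as graphs}\label{s:graphs}

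A set $N\subset H^+$ is a neck if and only if $x/|x|$ takes every value in
$S^{a-1}$ on $N$ and
\begin{equation}\label{e:achronal}
\langle X,X'\rangle\le1\qquad(X,X'\in N).
\end{equation}
Indeed, \eqref{e:achronal} says that $Q(X-X')\ge0$. It also gives
$Q(rX-r'X')\ge(r-r')^2$ for $r,r'\ge0$, so that the cone $L$ over $N$ is a
$1$-Lipschitz graph. The definition is independent of the frame. In a second
frame $(\tilde x,\tilde y)$, the projection $\tilde x\colon L\to\R^a$ is
injective, and it is proper because
\begin{equation}\label{e:proper}
|\tilde x|^2\ge Q(X)\ge c_N|X|^2\qquad(X\in L).
\end{equation}
So it is onto, by invariance of domain.

The map $(x,y)\mapsto(\theta,g)=(x/|x|,(1,y)/|x|)$ identifies $H^+$ conformally
with the product of a sphere and a hemisphere, with metric $d\theta^2-dg^2$. A
smooth neck in the sense of \cite{K1,K2} is a spacelike section over the
sphere, so it is the graph of a distance-decreasing map $\theta\mapsto g$. Hence
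$\theta\cdot\theta'\le g\cdot g'$, which is \eqref{e:achronal}.

For a convex body $K$ we use the frame $x=(p+q)/2$, $y=(p-q)/2$, so that
$Q=p\cdot q$. Clearly $K^+$ satisfies \eqref{e:achronal}. Following Minty and
Moreau (see \cite{RW}), put
$$\psi(x)=\tfrac12|x|^2-\tfrac14\min_p\bigl(\|p\|_K^2+|2x-p|^2\bigr).$$
At the minimizer $p$, the vector $q=2x-p$ is a subgradient of
$\frac12\|\cdot\|_K^2$, so $(p,q)$ lies on the cone over $K^+$. Thus $K^+$ is a
neck, with
$$F(x)=p-x=\nabla\psi(x).$$
Negating $q$ exchanges $x$ and $y$, so $K^-$ is the timelike neck with $G=F$.

\subsection{Gaussian means of minors}

Let $A=DF$, a contraction defined almost everywhere, and let $w=e^{|F|^2/2}$.
Give $\bigwedge\R^{a+b}$ its Euclidean dot product, and write
$$A^{[k]}=\frac1{k!}\Bigl(\sum_{j=1}^a e_j\wedge Ae_j\Bigr)^{\wedge k}.$$
Up to a sign that depends only on $k$, its coordinates are the $k\times k$
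minors of $A$. Set $\mu_k=\E A^{[k]}$ and $\omega_k=\E[wA^{[k]}]$. In polar
coordinates, with $d\theta$ the uniform probability measure,
\begin{equation}\label{e:omega}
\omega_k=\int_{S^{a-1}}(1-|F|^2)^{-a/2}A^{[k]}\,d\theta
=\frac1{v_a}\int_{|x|^2-|F(x)|^2\le1}A^{[k]}\,dx.
\end{equation}
So the $\omega_k$ list the coordinates of $\vecvol N/v_a$. Primes refer to
$N'$. If $N'$ is timelike we take $A'=DG^T$ and $w'=e^{|G|^2/2}$. For both
types, with independent Gaussian arguments for the two necks,
\begin{equation}\label{e:Z}
Z(N,N')=\E\bigl[ww'\det(I-A'^TA)\bigr]=\sum_k(-1)^k\,\omega_k\cdot\omega_k'.
\end{equation}
The determinant is non-negative, since $A'^TA$ is a contraction.

Minors are divergences. The identity
$kA^{[k]}=\sum_j\partial_j(e_j\wedge F\wedge A^{[k-1]})$ holds for smooth $F$
by symmetry of second derivatives, and for Lipschitz $F$ by mollification.
Hence for every polynomial $P$ and $k\ge1$,
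\begin{equation}\label{e:parts}
k\,\E[PA^{[k]}]=\E\bigl[(Px-\nabla P)\wedge F\wedge A^{[k-1]}\bigr].
\end{equation}
By induction on $k$, the same identity shows that minors converge weak-$*$ when
$1$-Lipschitz maps converge locally uniformly. In particular $Z$ is continuous
on pairs of necks. If $\iota_x$ is the adjoint of $x\wedge{}$, then counting
factors from $\R^a$ gives
\begin{equation}\label{e:count}
\E|\iota_x\mu_k|^2=k|\mu_k|^2.
\end{equation}

Suppose that $N'$ is timelike. The map
$$T(x,y)=(x+G(y),\,y+F(x))$$
is proper of degree one, as one sees by scaling $F$ and $G$ to zero. Its
Jacobian is the determinant in \eqref{e:Z}. So $T$ is onto, and almost every
point has one preimage. The filled join of the necks is the image under $T$ of
$$\sqrt{|x|^2-|F(x)|^2}+\sqrt{|y|^2-|G(y)|^2}\le1.$$
By the area formula its volume is $\binom{a+b}{a}^{-1}v_av_bZ$. In particular
$$\Vol K^\heart/\Vol B_n^\dia=Z(K^+,K^-).$$

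\subsection{Choosing a frame}

\begin{lemma}\label{l:frame}
\begin{enumerate}
\item[(a)] Every neck has a frame in which $\omega_1=0$.
\item[(b)] If the infimum of $\eps^2+\eps'^2$ over frames is less than $1$,
then it is attained, and in a minimizing frame
$|\mu_1+\mu_1'|\le\eps^2+\eps'^2$.
\item[(c)] For $(K^+,K^-)$, statement (b) also holds if the infimum is taken
only over linear images of $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to $O(a)\times O(b)$ on either side, a change of frame is a product of
hyperbolic rotations in orthogonal planes. If $t$ is the largest angle, then
$\tilde x_1-\tilde y_1=e^{-t}(x_1-y_1)$ for suitable axes. By \eqref{e:proper},
the new graphing map satisfies
\begin{equation}\label{e:escape}
|\tilde F_1(\tilde x)-\tilde x_1|\le C_Ne^{-t}|\tilde x|.
\end{equation}
By Fatou's lemma, $\omega_0\to\infty$ and $\liminf\eps\ge1$ as $t\to\infty$.
So $\omega_0$ attains its minimum, and so does $\eps^2+\eps'^2$ in (b) and (c).

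Now vary the frame by $x_t=x-t\Gamma^Ty+O(t^2)$ and $y_t=y-t\Gamma x+O(t^2)$.
We have
$$\omega_0=(2\pi)^{-a/2}\int_Le^{-Q/2}\,dx_t,\qquad
\eps^2=(2\pi)^{-a/2}\int_L|y_t|^2e^{-|x_t|^2/2}\,dx_t.$$
Parametrize $L$ by $x$, and regard $\omega_1$ and $\mu_1$ as matrices. The
derivative of $\omega_0$ at $t=0$ is $-\omega_1\cdot\Gamma$, which proves (a).
The derivative of $\eps^2$ is
$$\E\bigl[-2F\cdot\Gamma x+|F|^2(x\cdot\Gamma^TF-\operatorname{div}\Gamma^TF)\bigr]
=-2\mu_1\cdot\Gamma+2\,\E[A^TF\cdot\Gamma^TF].$$
The last term is at most $2\eps^2|\Gamma|$ in absolute value. Likewise the
derivative of $\eps'^2$ is within $2\eps'^2|\Gamma|$ of $-2\mu_1'\cdot\Gamma$,
for either type of neck. Taking $\Gamma=\mu_1+\mu_1'$ proves (b). In (c) this
$\Gamma$ is symmetric, because $F$ is a gradient, and the variation is induced
by $K\mapsto e^{-t\Gamma}K$.
\end{proof}

\subsection{Equality for Lipschitz necks}

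The inequality in the next lemma is Kuperberg's \cite{K2}, and we prove it by
the contour method of Berndtsson \cite{Be}. The equality case needs an extra
argument, because the determinant in \eqref{e:Z} can vanish on open sets.

\begin{lemma}\label{l:equality}
If $N$ is spacelike and $N'$ is timelike, then $Z(N,N')\ge1$. Equality holds
only if the necks are flat and orthogonal.
\end{lemma}

\begin{proof}
Integrate the closed form $e^{-\sum\zeta_j^2/2}d\zeta_1\cdots d\zeta_{a+b}$
over the contour
$$\zeta=(x+itG(y),\,y-itF(x)),\qquad0\le t\le1.$$
The integrand has Gaussian decay, uniformly in $t$. By Stokes' theorem and
mollification, the integral does not depend on $t$. Therefore
$$\E\bigl[ww'\det(I-DG\,DF)\cos\ell\bigr]=1,\qquad\ell=x\cdot G(y)-y\cdot F(x),$$
and $Z\ge1$.

Suppose that $Z=1$. By homogeneity, $\ell=0$ almost everywhere on the set where
the determinant is positive. Fix a generic $y$, and put $M=DG(y)$ and
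$U(x)=x-MF(x)$. The map $U$ is proper of degree one, hence onto. It is also
monotone: $(U(x)-U(x_0))\cdot(x-x_0)\ge0$. By the area formula,
$U(\{\ell\ne0\})$ has measure zero.

Fix $x_0$, and let $\Phi$ be the compact set on which $U=U(x_0)$ and $\ell=0$.
Given a unit vector $e$, approach $U(x_0)$ from the limiting direction $e$
through points outside $U(\{\ell\ne0\})$. Their preimages accumulate at a point
$x\in\Phi$ with $e\cdot(x-x_0)\ge0$. Hence $x_0$ is in the convex hull of
$\Phi$. Between two points of a fiber of $U$ we have $\Delta x=M\Delta F$, so
$$|\Delta F-M^T\Delta x|^2=|\Delta F|^2-2|\Delta x|^2+|M^T\Delta x|^2\le0.$$
Thus $\ell$ agrees with an affine function on the fiber, and $\ell(x_0)=0$.

By continuity $\ell$ vanishes identically, so the spans of the two necks are
orthogonal. Their dimensions are at least $a$ and $b$, hence exactly $a$ and
$b$.
\end{proof}

\section{The energy in low signatures}

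In this section we prove Theorem~\ref{th:energy}. Choose a frame with
$\omega_1=0$, so that
\begin{equation}\label{e:energy}
Z(N,N)=\omega_0^2+|\omega_2|^2-|\omega_3|^2+|\omega_4|^2-\cdots.
\end{equation}
Since $\omega_0\ge1+\eps^2/2$, this recovers the case $\min(a,b)\le2$ of
\cite{K1}. When $\min(a,b)=3$, it suffices to show that
$\omega_0^2-|\omega_3|^2>1$ unless $F=0$.

\subsection{Dimensions $3+n$ and $n+3$}

First let $a=3$, and write $s=|F(\theta)|$ on the sphere. Homogeneity gives
$A\theta=F(\theta)$, so $|A^{[3]}|\le s$. By \eqref{e:omega} and
Cauchy--Schwarz,
$$\omega_0^2-|\omega_3|^2\ge
\int\frac{1+s}{(1-s^2)^{3/2}}\,d\theta\int\frac{1-s}{(1-s^2)^{3/2}}\,d\theta
\ge\Bigl(\int\frac{d\theta}{1-s^2}\Bigr)^2.$$
This settles the case. Since $(1-s)(1+s)^3\le27/16$, we also obtain
\begin{equation}\label{e:gap}
\omega_0-|\omega_3|\ge\beta:=4/\sqrt{27}>3/4.
\end{equation}

Now let $b=3$ and $a\ge3$. We distinguish two ranges of $\omega_0$.

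\emph{Suppose that $\omega_0\le4/3$.} In the product $F\wedge A^{[2]}$, we may
compose $A$ with the projection onto the plane $F^\perp$. Hence
$|F\wedge A^{[2]}|\le|F|$. Put $t=|\mu_3|$. By \eqref{e:parts} and
\eqref{e:count},
$$3t^2=\E\bigl[\iota_x\mu_3\cdot(F\wedge A^{[2]})\bigr]\le\sqrt3\,t\,\eps.$$
So $3t^2\le\eps^2\le2(\omega_0-1)\le2/3$, and in particular $t<1/2$. As
$|A^{[3]}|\le1$, we have $|\omega_3|\le t+\omega_0-1$. Therefore
$$\omega_0^2-|\omega_3|^2\ge(1-t)(2\omega_0-1+t)
\ge1-t^2+(1-t)\eps^2\ge1+\eps^2/6.$$

\emph{Suppose that $\omega_0\ge4/3$.} We claim that for every
$R\colon\R^a\to\R^3$ with $RR^T=I$,
\begin{equation}\label{e:slice}
\omega_0-\omega_3\cdot R^{[3]}=\E\bigl[w(1-\det AR^T)\bigr]\ge\beta.
\end{equation}
By the singular value decomposition, every value of $A^{[3]}$ has the form
$\lambda R^{[3]}$ with $0\le\lambda\le1$. So the claim gives
$$|\omega_3|^2=\E[w\,\omega_3\cdot A^{[3]}]\le\omega_0(\omega_0-\beta),$$
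and hence $\omega_0^2-|\omega_3|^2\ge\beta\omega_0>1$.

To prove the claim, choose orthonormal coordinates
$x=(u,z)\in\R^3\times\R^{a-3}$ with $Rx=u$. Fix $z$, and put $f(u)=F(u,z)$ and
$q(u)=|u|^2-|f(u)|^2$. Then $q(0)\le0$ and $q\to\infty$ at infinity. Where
$q>0$, its radial derivative is at least $2(|u|-|f|)>0$. So for $r>0$, every
ray meets $\{q=r^2\}$ exactly once. The points $(u,f(u))/r$ over this level set
satisfy \eqref{e:achronal}, and they form a neck of signature $(3,3)$. Its
graphing map agrees with $f$ on the level set. The integral of a Jacobian
depends only on boundary values, so \eqref{e:omega} and \eqref{e:gap} give
$$\int_{q\le r^2}(1-\det Df)\,du\ge\beta v_3r^3.$$
Integrate against $re^{-r^2/2}dr$. Since $1-\det Df\ge0$, we get
$$\int e^{-q/2}(1-\det Df)\,du\ge\beta(2\pi)^{3/2}.$$
The Gaussian mean over $z$ is \eqref{e:slice}.

\subsection{Dimension $4+4$}

Regard $\omega_k$ as the operator $\E[w\bigwedge^kA]$ on $\bigwedge^k\R^4$.
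Hodge duality identifies $\bigwedge^3R$ with $(\det R)R$ for $R\in O(4)$. So
every orthogonal operator on $\bigwedge^3\R^4$ has the form $\bigwedge^3R$. By
polar decomposition, we may replace $F$ by some $RF$ and assume that $\omega_3$
is symmetric. This preserves the energy and the condition $\omega_1=0$. Let
$N'$ be the timelike neck with $G=F$. By Lemma~\ref{l:equality}, \eqref{e:Z}
and \eqref{e:energy},
$$1\le Z(N,N')=\omega_0^2+\Tr(\omega_2^2)-|\omega_3|^2+\omega_4^2\le Z(N,N).$$
Equality forces $N$ to be flat. This completes the proof of
Theorem~\ref{th:energy}.

\subsection{The remaining cases}

The first open signatures are $(4,5)$ and $(5,4)$. There $A^{[3]}$ need not be
a simple tensor, and the isometry group is too small to make a general
$\omega_3$ symmetric, so neither argument applies.

\section{Local stability}

If $F$ is small but $DF$ is not, then the terms with $k\ge2$ in \eqref{e:Z} can
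be as large as the second variation. The next lemma controls all of them at
once.

\begin{lemma}\label{l:key}
For every neck and every frame,
$$\sum_{k\ge1}k|\mu_k|^2\le(1+C\eps)\eps^2.$$
\end{lemma}

\begin{proof}
By symmetry we may take the neck to be spacelike. Identify the complexified
exterior algebra with the Clifford algebra of \emph{Euclidean} $\R^{a+b}$, in
which real vectors are self-adjoint and $v^2=|v|^2$. This is a
finite-dimensional $C^*$-algebra. The scalar part $\tau$ is a trace, and
$\tau(\xi^*\eta)$ is the Hermitian extension of the dot product. For even
$\xi$,
$$v\wedge\xi=\tfrac12(v\xi+\xi v),\qquad\iota_v\xi=\tfrac12(v\xi-\xi v).$$
Put $\rho=\sum_ki^kA^{[k]}$. If $Ae_j=s_jf_j$ is a singular value
decomposition, then
$$\rho=\prod_j(1+s_j\,ie_jf_j).$$
The elements $ie_jf_j$ are commuting self-adjoint involutions, and
$0\le s_j\le1$. Hence $\rho\ge0$ and $\tau(\rho)=1$. This is the usual density
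of a quasi-free fermionic state \cite{Ar}.

Let $\xi=\E\rho-1=\sum_{k\ge1}i^k\mu_k$ and $\mathcal E=\sum k|\mu_k|^2$. The
element $\xi$ is even and self-adjoint, so $\xi_x:=\iota_x\xi$ satisfies
$\xi_x^*=-\xi_x$. By \eqref{e:parts},
$$\sum_kk\,i^k\mu_k=i\,\E[x\wedge F\wedge\rho].$$
Pairing with $\xi$ gives
$$\mathcal E\le\tfrac12\,\E\bigl|\tau(\rho\,\xi_x^*F)+\tau(\rho\,F\xi_x^*)\bigr|.$$
Apply Cauchy--Schwarz to the state $\tau(\rho\,\cdot)$, using $F^2=|F|^2$ and
$\xi_x\xi_x^*=\xi_x^*\xi_x$. Each of the two terms has modulus at most
$|F|\,\tau(\rho\,\xi_x^*\xi_x)^{1/2}$. Hence
$$\mathcal E^2\le\eps^2\,\E\,\tau(\rho\,\xi_x^*\xi_x).$$
By \eqref{e:parts} again, $\E[x_jx_l(\rho-1)]$ has norm at most $C\eps$ for all
$j,l$. Since $\xi_x$ is linear in $x$, equation \eqref{e:count} gives
$$\E\,\tau(\rho\,\xi_x^*\xi_x)\le\E|\xi_x|^2+C\eps|\xi|^2
\le(1+C\eps)\mathcal E.$$
The lemma follows.
\end{proof}

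\begin{proposition}\label{p:local}
Suppose that, in some frame, the graphing maps of $N$ and $N'$ have norm at
most $1/2$ on their unit spheres. Put $\Delta^2=\eps^2+\eps'^2$. Then
$$\tfrac14\Delta^2-\tfrac14|\mu_1+\mu_1'|^2-C\Delta^3
\le Z(N,N')-1\le C\Delta^2.$$
\end{proposition}

\begin{proof}
By \eqref{e:omega}, $\eps^2/2\le\omega_0-1\le C\eps^2$. Hence
$|\omega_k-\mu_k|\le C\eps^2$, while $|\mu_k|\le C\eps$ for $k\ge1$ by
Lemma~\ref{l:key}. The upper bound now follows from \eqref{e:Z}, as does
$$Z\ge1+\tfrac12\Delta^2-\mu_1\cdot\mu_1'
-\tfrac12\sum_{k\ge2}\bigl(|\mu_k|^2+|\mu_k'|^2\bigr)-C\Delta^3.$$
By Lemma~\ref{l:key} the sum is at most $\frac12\Delta^2+C\Delta^3$. Finally,
$\mu_1\cdot\mu_1'\le\frac14|\mu_1+\mu_1'|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:necks}(b)]
Since $Z\ge0$, we may assume that $d$ is small. Use the frame of
Lemma~\ref{l:frame}(b). The Lipschitz condition gives
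$\max_{S^{a-1}}|F|^{a+1}\le C\eps^2$, and similarly for $N'$. So
Proposition~\ref{p:local} applies and gives the inequality.

For optimality, let $(r,\phi)$ be polar coordinates for $(x_1,x_2)$. For an
integer $m\ge2$ put
$$F(x)=\frac rm(\cos m\phi,\sin m\phi,0,\ldots,0).$$
The non-zero singular values of $DF$ are $1$ and $1/m$. Define $N'$, of either
type, by the same formula with the sign of the sine reversed. Both necks have
$\eps^2=2/m^2$, $\omega_0=(1-m^{-2})^{-1}$ and $\omega_1=0$. Also
$\omega_2\cdot\omega_2'=-\omega_0^2/m^2$. Hence $Z=(1-m^{-2})^{-1}$.

It remains to check that $d^2=(4+o(1))/m^2$. The minimizing frames stay bounded
by \eqref{e:escape}. In a limit frame the plane $y=0$ must have $\eps=0$. So,
up to $O(a)\times O(b)$, these frames are hyperbolic rotations with generators
$\Gamma\to0$. In such a frame the graphing map is
$$F(x)-\Gamma x+O\bigl(|\Gamma|(m^{-1}+|\Gamma|)|x|\bigr).$$
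As $F$ is orthogonal to linear maps in $L^2$, this gives
$\eps^2\ge(2-o(1))/m^2$. The same holds for $N'$. Thus $(Z-1)/d^2\to1/4$.
\end{proof}

\section{Global stability}

We pass from the local estimate to the global one by compactness, in the manner
of Bianchi and Egnell \cite{BE}. The point is to stop the necks from
approaching the light cone. We use Minty's theorem that the range of a
continuous monotone map $\R^a\to\R^a$ contains the interior of its convex hull
\cite[Example 12.7 and Theorem 12.41]{RW}.

\begin{proof}[Proof of Theorem~\ref{th:necks}(a)]
We always have $d^2\le a+b$. By part (b) and Lemma~\ref{l:equality}, it
suffices to show that if $Z(N_j,N_j')\to1$, then $d(N_j,N_j')\to0$ along a
subsequence.

Every spacelike neck contains $a$ orthonormal vectors. Indeed, given $k<a$ of
them, choose a frame in which they are $e_1,\ldots,e_k$, and normalize the
point $(e_{k+1},F(e_{k+1}))$. So we can choose frames in which
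$F_j(e_1)=\cdots=F_j(e_a)=0$. Along a subsequence, $F_j\to F$ and $G_j\to G$
locally uniformly. The limits are homogeneous and $1$-Lipschitz. We show that
they define necks.

For any $1$-Lipschitz map put
$$\lambda(F)=\min_{\|M\|\le1}\E\det(I-M\,DF).$$
This is continuous in $F$, by weak continuity of minors. By the area formula,
$\lambda(F)>0$ if the range of each monotone map $x\mapsto x-MF(x)$ has
positive measure. This holds for our limit $F$ by Minty's theorem, because the
range contains $0,e_1,\ldots,e_a$. It also holds for the graphing map of any
neck, because then the range is $\R^a$.

By \eqref{e:Z}, $Z(N_j,N_j')\ge\lambda(F_j)\,\omega_0(N_j')$. So Fatou's lemma
gives
$$\int_{S^{b-1}}(1-|G|^2)^{-b/2}\,d\theta<\infty.$$
Suppose that $|G(\theta_0)|=1$ for a unit vector $\theta_0$. Letting
$t\to\infty$ in $|G(\theta)-tG(\theta_0)|\le|\theta-t\theta_0|$ gives
$|G(\theta)|\ge\theta\cdot\theta_0$, and then the integral diverges. Hence $G$
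defines a neck, and $\lambda(G)>0$. Exchanging the roles of the two maps shows
that $F$ defines a neck.

The limiting pair has $Z=1$, so it is flat and orthogonal by
Lemma~\ref{l:equality}. Since $F$ vanishes on a basis, $F=0$ and $G=0$.
Therefore $d(N_j,N_j')\to0$.
\end{proof}

\section{Convex bodies}

Let $n\ge2$, and use the frame and the map $F=\nabla\psi$ of
Section~\ref{s:graphs}. In this frame $B_n^\dia=\{|x|+|y|\le1\}$. Put
$$s=\max_{S^{n-1}}|F|,\qquad h=\max_{S^{n-1}}|\psi|.$$
The function $\psi$ is homogeneous of degree two. So on the sphere, with
$\nabla_S$ the tangential gradient,
\begin{equation}\label{e:H1}
|F|^2=4\psi^2+|\nabla_S\psi|^2.
\end{equation}

\subsection{The gain from the convex hull}

A narrow spike on a neck adds little to the filled join, but it adds more to
the convex hull. The next lemma makes this precise. It is analogous to the
comparison of the Hausdorff and $L^2$ distances of convex bodies in \cite{GS}.

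\begin{lemma}\label{l:hull}
If $s\le1/2$, then
$s^{(n+3)/2}\le C\bigl(\eps^2+\Vol(K^\dia\setminus K^\heart)\bigr)$.
\end{lemma}

\begin{proof}
Assume that $s>0$, and put $\kappa=s/24$. If $|F|>\kappa$ on some entire cap
$\{\theta\cdot\theta_1\ge1-\kappa\}$, then $\eps^2\ge cs^{2+(n-1)/2}$ and we
are done. Otherwise every such cap contains a point $\theta$ with
$|F(\theta)|\le\kappa$. Both $(\theta,F(\theta))$ and $(F(\theta),\theta)$ lie
in $K^\heart$. Comparing support functions gives
$K^\dia\supseteq(1-2\kappa)B_n^\dia$.

Choose unit vectors with $F(\theta_0)=su_0$. By convexity, $K^\dia$ contains
every point
$$(z_1,z_2)=\tfrac12(\theta_0,su_0)+(r\theta,r'u),$$
where $\theta$ and $u$ are unit vectors and
$$\tfrac18\le r\le\tfrac14,\qquad\tfrac12-2\kappa\le r+r'\le\tfrac12-\kappa,
\qquad\theta\cdot\theta_0\ge1-\kappa,\qquad u\cdot u_0\ge\tfrac12.$$
These points fill a volume of at least $cs^{(n+1)/2}$. They satisfy
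$$|z_1|+|z_2|\ge z_1\cdot\theta_0+z_2\cdot u\ge1+s/4-3\kappa.$$
So they lie in the set $\mathcal O=\{|z_1|+|z_2|\ge1+s/8\}$.

On the other hand, a point of $K^\heart$ has the form $(z_1,z_2)=T(x,y)$, where
$$t:=\sqrt{|x|^2-|F(x)|^2}+\sqrt{|y|^2-|F(y)|^2}\le1.$$
Here $|x|,|y|\le2$. With $\Sigma=|F(x/|x|)|+|F(y/|y|)|$, we have
$$|z_1|+|z_2|\le t+2|F(x)|+2|F(y)|\le t+4\Sigma.$$
If the point is in $\mathcal O$, then $\Sigma\ge s/32$ and $t\ge1-4\Sigma$. For
fixed directions of $x$ and $y$, the possible pairs of radii therefore fill an
area of at most $C\Sigma^2/s$. The Jacobian of $T$ is bounded, so
$\Vol(K^\heart\cap\mathcal O)\le C\eps^2/s$. Hence
$$\Vol(K^\dia\setminus K^\heart)\ge cs^{(n+1)/2}-C\eps^2/s.$$
Multiplying by $s$ proves the lemma.
\end{proof}

\subsection{The lower bounds in Theorem~\ref{th:body}}

Write the two volume ratios in Theorem~\ref{th:body} as $1+\eta_\dia$ and
$1+\eta_\heart$, so that $0\le\eta_\heart\le\eta_\dia$. By John's theorem
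$\delta$ is bounded, so we may assume that $\eta_\heart$ is small.

Consider a sequence of bodies with $\eta_\heart\to0$. By John's theorem and
Blaschke selection, suitable linear images converge along a subsequence to a
body $K_\infty$. The formula $F(x)=p-x$ shows that the graphing maps converge.
So $K_\infty^+$ is flat by Lemma~\ref{l:equality}. As $\partial K_\infty$ is a
linear projection of $K_\infty^+$, the body $K_\infty$ is an ellipsoid. It
follows that the infimum of $\eps$ over linear images of $K$ tends to zero with
$\eta_\heart$. By Lemma~\ref{l:frame}(c) and Proposition~\ref{p:local}, we may
therefore position $K$ so that
\begin{equation}\label{e:position}
s\le\tfrac12,\qquad\eps^2\le C\eta_\heart.
\end{equation}

If $p$ is a point of $\partial K$ nearest to or farthest from the origin, then
$(p,p/|p|^2)\in K^+$. In the direction $\theta=p/|p|$ this gives
$F(\theta)=\tanh(\log|p|)\,\theta$. Since $\theta\cdot F(\theta)=2\psi(\theta)$
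and $2h\le s\le\frac12$,
\begin{equation}\label{e:delta}
\delta\le2\operatorname{artanh}(2h)\le Ch.
\end{equation}
We may thus assume that $h>0$.

For $0<r\le1/2$, let $\capa(r)$ be $1$, $1/\log(1/r)$ or $r^{n-3}$, according
as $n=2$, $n=3$ or $n\ge4$. If $|\psi|\ge h/2$ on a cap of radius $r$, then
\begin{equation}\label{e:cap}
\eps^2\ge ch^2\capa(r).
\end{equation}
To see this, follow a geodesic from the center of the cap. For $1/2\le t\le1$
we have $h/2\le|\psi(t)|+\int_r^1|\psi'|$, and Cauchy--Schwarz gives
$$\Bigl(\int_r^1|\psi'|\Bigr)^2\le\frac C{\capa(r)}\int_r^1\psi'(u)^2u^{n-2}\,du.$$
Now average over $t$ and over the geodesics, and use \eqref{e:H1}.

At a maximum of $|\psi|$ on the sphere, the Lipschitz vector field
$\nabla_S\psi$ vanishes. So \eqref{e:cap} holds with $r=c\sqrt h$. With
\eqref{e:position} and \eqref{e:delta}, this gives
$\eta_\heart\ge c\,m_2(\delta)$. It also gives the bound on $\eta_\dia$ for
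$n\le3$.

Let $n\ge4$. Lemma~\ref{l:hull} and \eqref{e:position} give
$s\le C\eta_\dia^{2/(n+3)}$. Since $|\nabla_S\psi|\le s$, inequality
\eqref{e:cap} holds with $r=h/(2s)\le1/4$. Hence
$$h^{n-1}\le C\eta_\dia s^{n-3}\le C\eta_\dia^{3(n-1)/(n+3)}.$$
By \eqref{e:delta}, $\eta_\dia\ge c\,\delta^{(n+3)/3}$.

\subsection{Optimality and non-convexity}

Consider bodies with $\|p\|_K^2=|p|^2+2g(p)$, where $g$ is even and homogeneous
of degree two. We take $g$ to be smooth on the sphere with small $C^2$ norm
there, so that $K$ is smooth and positively curved. On the cone over $K^+$,
$$x=p+\tfrac12\nabla g(p),\qquad F(x)=-\tfrac12\nabla g(p),$$
and $p\mapsto x$ is bi-Lipschitz. With norms taken on the sphere, it follows
that $s\asymp\|g\|_{C^1}$ and $\eps\asymp\|g\|_{H^1}$. By
Proposition~\ref{p:local},
\begin{equation}\label{e:upper}
\eta_\heart\le C\|g\|_{H^1}^2.
\end{equation}

Suppose that $g$ is small in $C^3$, so that $F$ is small in $C^2$ on the
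sphere. We claim that $K^\heart=K^\dia$. Let $X\in K^+$ and $Y\in K^-$ lie over
the directions $\theta$ and $u$. Let $\ell$ be the linear functional that
equals $1$ at $X$ and $Y$ and vanishes on $T_XK^+$ and $T_YK^-$. It is
uniformly close to $(x,y)\mapsto\theta\cdot x+u\cdot y$. So its restriction to
$K^+$ is $C^2$-close to the function $\theta'\mapsto\theta\cdot\theta'$, and it
has a critical point at $\theta$. It is therefore concave along geodesics in a
fixed neighborhood of $\theta$, and less than $1$ outside that neighborhood.
Thus $\ell\le1$ on $K^+$, and likewise on $K^-$. Hence every segment $[X,Y]$
lies in $\partial K^\dia$. Every ray from the origin meets such a segment,
because $T$ is onto. This proves the claim, which is the second assertion of
Theorem~\ref{th:nonconvex}.

Fix a smooth function $\chi\colon[0,\infty)\to[0,1]$ that equals $1$ on
$[0,\frac12]$ and $0$ on $[1,\infty)$. For $0<r\le1$, define on the sphere
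$$\chi_r(\theta)=\chi\bigl(\operatorname{dist}(\theta,\{\pm e_1\})/r\bigr).$$
Then $\|\chi_r\|_{C^j}\asymp r^{-j}$ for $j\le3$, and
$\|\chi_r\|_{H^1}^2\le Cr^{n-3}$.

If $g$ is a linear combination of these functions, then
$\delta\asymp\max|g|$. The upper bound on $\delta$ is clear. For the lower
bound, choose a quadratic form within $C\delta$ of $\|\cdot\|_K^2$ on the
sphere. It is within $C\delta$ of $1$ on the fixed open band where all $\chi_r$
vanish. By equivalence of norms on quadratic forms, the same holds on the whole
sphere, so $\max|g|\le C\delta$.

We now apply \eqref{e:upper} to the following families, in which $c_0$ is a
small constant.
\begin{enumerate}
\item For $n=2$, take $g=t\chi_1$ with $t\to0$. Then
$\eta_\dia=\eta_\heart\le C\delta^2$.
\item For $n=3$, take $g=\frac tm\sum_{i=1}^m\chi_{2^{-i}}$ with $t=16^{-m}$
and $m\to\infty$. Then $g\to0$ in $C^3$ and $\delta\asymp t$. The gradients of
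the summands live on disjoint annuli, so
$\eta_\dia=\eta_\heart\le Ct^2/m\le C\delta^2/\log(1/\delta)$.
\item For $n\ge4$, take $g=c_0r^3\chi_r$ with $r\to0$. Then $\delta\asymp r^3$
and $\eta_\dia=\eta_\heart\le Cr^{n+3}$.
\item For any $n\ge2$, take $g=c_0r^2\chi_r$ with $r\to0$. Then
$\delta\asymp r^2$ and $\eta_\heart\le Cr^{n+1}$.
\end{enumerate}
This proves the optimality in Theorem~\ref{th:body}. In the last family,
$s\asymp r$ and $\eps^2\le Cr^{n+1}=o(s^{(n+3)/2})$. By Lemma~\ref{l:hull},
$K^\heart\ne K^\dia$ for small $r$, which completes the proof of
Theorem~\ref{th:nonconvex}.

\end{document}
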